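\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathds{1}}
\newcommand{\e}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Spread of parasites on $\Z$ with host immunity:\\
The sharp condition for positive speed and limit laws for the front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spatial infection model with host immunity of Franck and Pokalyuk, a frog model on $\Z$ in which each host absorbs a random number $I$ of parasites and then releases a random number $A$ of new ones. Assuming only $\Eb[I]<\Eb[A]<\infty$, we prove a strong law of large numbers for the front, in one-sided and two-sided host populations. The speed is positive if and only if $\Eb[I^2]<\infty$. In that case the front satisfies a diffusive invariance principle if and only if $\Eb[I^4]<\infty$. When the speed is zero, the time to reach site $n$ is asymptotic in probability to $\frac{\pi}{4}(\Eb[A]-\Eb[I])^{-2}\sum_{k\le n}I_k^2$. For regularly varying immunities we obtain Mittag-Leffler and stable limit laws.
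\end{abstract}

\section{Introduction}
We consider parasites that move as independent random walks through a population of immobile hosts on $\Z$. A parasite dies when it attacks a host. The host at $x$ dies at the $I_x$-th attack and is replaced by $A_x$ new parasites. This is the spatial infection model with host immunity (SIMI) of Franck and Pokalyuk \cite{FP}. We ask how fast the region free of hosts grows.

If $I=1$ and $A\ge1$, the SIMI is a frog model. Shape theorems for the frog model were proved by Alves, Machado and Popov \cite{AMP} and by Ram\'irez and Sidoravicius \cite{RS}. On $\Z$, Comets, Quastel and Ram\'irez \cite{CQR1,CQR2} obtained central limit theorems for the front by means of regeneration times.

For general immunities with $\Eb[I]<\Eb[A]$, Franck and Pokalyuk showed that the front lies between two linear functions if $\Eb[I^{2+\varepsilon}]<\infty$ for some $\varepsilon>0$ \cite[Theorem 2]{FP}. They proved a law of large numbers \cite[Theorem 3]{FP} when $I$ has a finite moment of order greater than $3+\sqrt{11}\approx6.32$, $A$ satisfies a further moment condition, $\Pb(A-I\ge4)>0$, and the process starts from a single site. They did not expect these assumptions to be optimal. With hosts on both sides, they obtained linear spread with positive probability under a moment of order greater than $6$ \cite[Theorem 4]{FP}. The model is also the subject of Franck's thesis \cite{F}. To our knowledge the thesis contains results on sublinear spread of polynomial order for heavy-tailed immunities. We have not been able to consult that part, and we claim no novelty for the polynomial order alone.

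We remove all of these additional assumptions from the law of large numbers, determine exactly when the speed is positive, and describe the fluctuations. The mechanism is that a host of large immunity $m$ stops the front for a time close to $\kappa m^2$, with an explicit constant $\kappa$. The resulting regimes resemble those of Kesten, Kozlov and Spitzer \cite{KKS} for random walk in random environment.

Several ideas come from earlier work. Our auxiliary jump times are a modification of those in \cite{FP}. Sites beyond which old particles play no role are used in \cite{CQR1,CQR2,FP}; see \cite{FZ} for a general treatment of such renewal structures. Counting absorbed particles by continuing their paths as ghosts appears in \cite{FP} and in the work of Dembo and Tsai \cite{DT} on randomly driven fronts.

Section \ref{sec:main} defines the model and states the results, with short sketches of the proofs. Section \ref{sec:good} constructs a stationary version of the jump times and estimates the time needed to pass a large immunity. The theorems are proved in Section \ref{sec:proofs}.

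\section{Model definition and main results}\label{sec:main}
\subsection{The spatial infection model with host immunity}
Let $(I_x)_{x\in\Z}$ and $(A_x)_{x\in\Z}$ be independent i.i.d.\ sequences with values in $\N$ and $\N_0$, distributed as $I$ and $A$. Throughout the paper we assume
\begin{equation}\label{eq:super}
\mu_I:=\Eb[I]<\mu_A:=\Eb[A]<\infty,\qquad\text{and we set}\qquad\kappa:=\frac{\pi}{4(\mu_A-\mu_I)^2}.
\end{equation}
Fix $\ell\in\{0,-1,-2,\dots\}\cup\{-\infty\}$. Initially there is a host at each site outside $[\ell,0]$, and there are $\eta(x)$ parasites at each $x\in[\ell,0]$. The host population is \emph{one-sided} if $\ell=-\infty$ and \emph{two-sided} otherwise. Parasites jump to each neighbouring site at rate $1$ and die when they jump onto a host. At the $I_x$-th such attack the host at $x$ dies and $A_x$ parasites are born at $x$.

We call $\eta$ \emph{admissible} if $\sum_x\eta(x)\e^{\theta x}<\infty$ for some $\theta>0$, and \emph{subexponential} if this holds for all $\theta>0$. The process is constructed for admissible $\eta$ in \cite[Section 5]{FP}. We take $\eta$ deterministic; an independent random $\eta$ is covered by conditioning.

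Let $[\ell_t,r_t]$ be the interval free of hosts at time $t$, and put
\[
\rho_n:=\inf\{t\ge0:r_t\ge n\},\qquad\Delta_n:=\rho_n-\rho_{n-1},
\]
with $\Delta_n=\infty$ if $\rho_n=\infty$. Let $\cS$ be the event that there are living parasites at all times. If $\Pb(\cS)>0$, we write $\mathbb P:=\Pb(\cdot\mid\cS)$.

\subsection{Main results on the speed of spread}
\subsubsection{One-sided host population}
Here $\cS=\{r_t\to\infty\}$ almost surely, by recurrence of the walks.

\begin{theorem}\label{thm:lln}
There is a constant $\gamma\in[0,\infty)$, depending only on the laws of $A$ and $I$, such that for every subexponential $\eta$
\[
\lim_{t\to\infty}\frac{r_t}{t}=\gamma\qquad\text{almost surely on }\cS.
\]
We have $\gamma>0$ if and only if $\Eb[I^2]<\infty$. In that case $\liminf_t r_t/t>0$ almost surely on $\cS$ for every admissible $\eta$.
\end{theorem}

\begin{proof}[Sketch of the proof]
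We bound $\Delta_n$ by a stationary sequence that is integrable when $\Eb[I^2]<\infty$. This gives a positive density of good sites, beyond which no older parasite reaches the front. Hence $\Delta_n$ eventually equals a stationary ergodic sequence $\Delta_n^*$, and $\gamma=1/\Eb[\Delta_0^*]$. Conversely, only $O(\sqrt t)$ parasites can reach a typical host within time $t$, so that $\Delta_n$ is typically at least of order $I_n^2$.\phantom\qedhere
\end{proof}

\begin{remark}
Some growth condition on $\eta$ is needed. Fix $s>0$ and let $\eta(-n)=\lceil\e^{\theta n}\rceil$ with $\theta$ large. Then exponentially many of the walks started at $-\lceil t\rceil$ reach $\lceil st\rceil$ by time $t$, while the immunities on the way sum to $O(t)$. Thus $\liminf_t r_t/t\ge s$.
\end{remark}

When the speed is zero we find the exact growth, with no regularity assumption on $I$.

\begin{theorem}\label{thm:slow}
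Let $\Eb[I^2]=\infty$, and let $\eta$ be finite with $\Pb(\cS)>0$. Then
\[
\frac{\rho_n}{I_1^2+\dots+I_n^2}\longrightarrow\kappa\qquad\text{in $\mathbb P$-probability.}
\]
In particular, if $\Pb(I>x)$ is regularly varying with index $-\alpha$, where $\alpha\in[1,2)$, then under $\mathbb P$
\[
\Pb\big(I>\sqrt{t/\kappa}\,\big)\,r_t\Longrightarrow S^{-\alpha/2},\qquad\text{where }\Eb[\e^{-\theta S}]=\exp\big(-\Gamma(1-\tfrac\alpha2)\,\theta^{\alpha/2}\big).
\]
\end{theorem}

\begin{proof}[Sketch of the proof]
On large scales the front leaves behind parasites at density $\mu_A-\mu_I$. About $2(\mu_A-\mu_I)\sqrt{t/\pi}=\sqrt{t/\kappa}$ of them reach a fixed host within time $t$. A truncated moment estimate shows that the exceptions to this approximation are negligible.\phantom\qedhere
\end{proof}

\begin{theorem}\label{thm:fluct}
Let $\Eb[I^2]<\infty$, and let $\eta$ be subexponential with $\Pb(\cS)>0$. The following hold under $\mathbb P$.
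\begin{itemize}
\item[(a)] If $\Eb[I^4]<\infty$, then $\big(n^{-1/2}(r_{nt}-\gamma nt)\big)_{t\ge0}$ converges in law to a Brownian motion with variance $\sigma^2\in(0,\infty)$, which does not depend on $\eta$.
\item[(b)] If $\Eb[I^4]=\infty$, then $t^{-1/2}\sup_{s\le t}|r_s-\gamma s|$ is not tight as $t\to\infty$.
\item[(c)] Let $\Eb[I^4]=\infty$ and let $\Pb(I>x)$ be regularly varying with index $-\alpha$, where $\alpha\in(2,4]$. Define $a_n$ by $n\,\Eb[(I^2\wedge a_n)^2]=a_n^2$. Then
\[
\frac1{a_n}\Big(\rho_n-\frac n\gamma-\kappa\sum_{k=1}^n\big(I_k^2-\Eb[I^2]\big)\Big)\longrightarrow0\quad\text{in probability},\qquad\frac{r_t-\gamma t}{a_{\lfloor\gamma t\rfloor}}\Longrightarrow-\gamma\kappa Z.
\]
Here $Z$ is the limit in law of $a_n^{-1}\sum_{k\le n}(I_k^2-\Eb[I^2])$. It is centred, spectrally positive and $\frac\alpha2$-stable if $\alpha<4$, and standard normal if $\alpha=4$.
\end{itemize}
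\end{theorem}

\begin{proof}[Sketch of the proof]
Good sites give polynomial decay of the dependence of $\Delta_k^*$ on the past. We apply results of Peligrad and Utev to $\Delta_k^*$ for (a), and to a truncation of $\Delta_k^*-\kappa I_k^2$ for (c). A renewal structure gives (b) and $\sigma>0$.\phantom\qedhere
\end{proof}

At tail index $\alpha=2$, Theorems \ref{thm:lln} and \ref{thm:slow} give the first-order growth. We do not determine the second-order term in that case.

\subsubsection{Two-sided host population}
\begin{theorem}\label{thm:two}
In a two-sided host population, $\Pb(\cS)>0$ if and only if $\Pb(I\le\sum_x\eta(x))>0$. Almost surely on $\cS$ we have $r_t\to\infty$, $\ell_t\to-\infty$ and
\[
\lim_{t\to\infty}\frac{r_t}t=\lim_{t\to\infty}\frac{-\ell_t}t=\gamma,
\]
with $\gamma$ as in Theorem \ref{thm:lln}. Theorem \ref{thm:fluct} holds for the right front, and by symmetry for the left front.
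\end{theorem}

\section{Good sites and auxiliary jump times}\label{sec:good}
\subsection{Construction and basic properties}
Let $Y^{y,i}$, for $y\in\Z$ and $i\in\N$, be independent copies of the walk $Y$ started at $0$. The parasite $v=(y,i)$, with $i\le A_y$, follows $y+Y^v$ from its birth on, and we continue this path after its death. The initial parasites use separate independent walks. Let $H^v(n)$ be the age of $v$ when its path first hits $n$. The parasites killed at $n$ are the first $I_n$ to reach $n$ among those not killed elsewhere. The variables
\[
\omega_x:=\big(I_x,A_{x-1},(Y^{x-1,i})_{i\in\N}\big),\qquad x\in\Z,
\]
are i.i.d. We put $\cF_x:=\sigma(\omega_y:y\le x)$, and write $\mathbf A,\mathbf I$ for the two sequences. The constants $c,C>0$ may change from line to line. Let $H_d$ be the hitting time of $d\ge1$ by $Y$.

\begin{lemma}\label{lem:rw}
\begin{itemize}
\item[(a)] $\Pb(H_d>t)\le Cd/\sqrt t$.
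\item[(b)] $\Pb(H_d\le t)\le\exp(-\theta d+2\theta^2t)$ for $\theta\in[0,1]$. Hence $\Pb(H_d\le t)\le\exp(-c\min\{d,d^2/t\})$.
\item[(c)] $H_d$ has a density bounded by $C/d^2$.
\item[(d)] For $x>0$, $\Pb(H_{\lceil x\sqrt t\rceil}\le t)\to\operatorname{erfc}(x/2)$ as $t\to\infty$, and $\int_0^\infty\operatorname{erfc}(x/2)\,dx=2/\sqrt\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (d) follow from the reflection principle and the local central limit theorem, and (b) from the exponential martingale. By the hitting time theorem, the density in (c) is $\frac dt\Pb(Y_t=d)$. For $t\ge d$ we have
\[
\Pb(Y_t=d)\le2\max_x\Pb(Y_{t/2}=x)\,\Pb(Y_{t/2}\ge d/2)\le Ct^{-1/2}\e^{-cd^2/t},
\]
which gives the bound. For $t\le d$ the density is at most $\Pb(H_{d-1}\le d)\le C\e^{-cd}$.
\end{proof}

\begin{definition}
Fix $a\in\N$ and $\lambda>1$ with $\Eb[A\wedge a]>\lambda\mu_I$. For $n\in\Z$ let
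\[
K_n:=\min\Big\{k\ge1:\sum_{j=1}^k\big((A_{n-j}\wedge a)-\lambda I_{n-j+1}\big)\ge10\lambda\Big\},
\]
and let $\mathcal W_n:=\{(y,i):n-K_n\le y<n,\ i\le A_y\wedge a\}$. Let $\nu_n$ be the $(I_{n-K_n+1}+\dots+I_n)$-th smallest of the times $H^v(n)$, $v\in\mathcal W_n$. Finally, put
\[
V_n:=\nu_n+\kappa I_n^2,\qquad U(y,x):=\nu_{y+1}+\dots+\nu_x.
\]
\end{definition}

These sequences are stationary, and we drop the index when only the law matters. The event $\{K_n\le k\}$, and on it the value of $V_n$, depend only on $\omega_{n-k+1},\dots,\omega_n$.

\begin{lemma}\label{lem:mom}
We have $\Eb[(V_n/K_n^2)^4\mid\mathbf A,\mathbf I]\le C$. If $s\in[1,4]$ and $\Eb[I^s]<\infty$, then $\Eb[K^s]<\infty$ and $\Eb[V^{s/2}]<\infty$.
\end{lemma}
\begin{proof}
Let $N=|\mathcal W_n|$ and $J=I_{n-K_n+1}+\dots+I_n$. Then $N-J\ge(1-1/\lambda)N+10$. If $\nu_n>xK_n^2$, at least $N-J$ of the $N$ hitting times exceed $xK_n^2$. Given $\mathbf A,\mathbf I$, this has probability at most $2^N(C/\sqrt x)^{N-J}\le Cx^{-5}$ for large $x$, by Lemma \ref{lem:rw}(a). Since $I_n\le aK_n$, the first claim follows. For a random walk with positive drift, the first passage time over a level has a finite $s$-th moment, $s\ge1$, if the negative part of the step does \cite[Theorem 3.3.1]{G}. This gives the second claim.
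\end{proof}

In particular $\Eb[K]<\infty$, so almost surely $K_n<n$ for all large $n$.

We need two further one-sided processes, each with its front at $x$ at time $0$. The process \emph{restarted at $x$} begins with the parasites $(x,i)$, $i\le A_x$. Its infection times $\rho_n^x$ and jump times $\Delta_n^x$ depend only on $\omega_{x+1},\dots,\omega_n$. The \emph{reservoir process at $x$} begins with all parasites $(y,i)$, $y\le x$, $i\le A_y$, each born at its site $y$ at time $0$.

\begin{proposition}\label{prop:upper}
If $\rho_{n-1}<\infty$, then $\Delta_n\le\nu_n$ in each of the following cases.
\begin{itemize}
\item[(a)] The population is one-sided and $K_n<n$.
\item[(b)] The process is restarted at $x$ and $K_n\le n-x$.
\item[(c)] The process is the reservoir process at some $x<n$.
\item[(d)] The population is two-sided, $\Eb[I^2]<\infty$, and $n$ exceeds an almost surely finite random bound.
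\end{itemize}
\end{proposition}
\begin{proof}
Let $J$ be as in the last proof, and suppose that $\Delta_n>\nu_n$. In (a)--(c) all parasites in $\mathcal W_n$ are born by time $\rho_{n-1}$. So the paths of $J$ of them reach $n$ strictly before $\rho_n$. Each of these is killed before $\rho_n$ at one of the sites $n-K_n+1,\dots,n$. But these hosts kill only $J-1$ parasites before $\rho_n$, a contradiction.

For (d), fix $\beta\in(1,2)$. By Lemma \ref{lem:rw}(b) and Borel--Cantelli, almost surely for all large $n$,
\begin{equation}\label{eq:lost}
\text{no path born in $[1,n)$ visits $0$ before $n$ and has }H^v(n)\le n^\beta.
\end{equation}
As $\Eb[\nu]<\infty$, we also have $\nu_n\le n$ for large $n$. So none of the $J$ parasites is killed at the left front before reaching $n$, and the same argument applies.
\end{proof}

\begin{definition}
Fix $\beta\in(1,2)$. For $y<x$ and $L\in\N\cup\{\infty\}$ define
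\begin{align*}
F_x(L)&:=\{\rho^x_{x+j}\le j^\beta\text{ for all }1\le j\le L\},&F_x&:=F_x(\infty),\\
P_{x,y}&:=\{H^{y,i}(x+j)>U(y,x)+j^\beta\text{ for all }i\le A_y,\ j\ge1\},&P_x&:=\bigcap_{y<x}P_{x,y}.
\end{align*}
The site $x$ is \emph{good} if $P_x\cap F_x$ occurs.
\end{definition}

Note that $P_x\in\cF_x$, while $F_x$ is independent of $\cF_x$.

\subsection{Auxiliary results}
The first two results describe the stationary jump times.

\begin{proposition}\label{prop:stat}
Let $\Eb[I^2]<\infty$. Then $\Pb(0\text{ is good})>0$. As $m\to-\infty$, the jump time at $n$ of the reservoir process at $m$ is almost surely eventually constant. Its limit $\Delta_n^*$ has the following properties.
\begin{itemize}
\item[(a)] $(\Delta^*_n)$ is stationary and ergodic, $\Delta_n^*$ is $\cF_n$-measurable, and $0<\Delta_n^*\le\nu_n$.
\item[(b)] $\Delta_n^*=\Delta_n^x$ for every good site $x<n$.
\item[(c)] For a one-sided or two-sided population with subexponential $\eta$, almost surely on $\{r_t\to\infty\}$ we have $\Delta_n=\Delta_n^*$ for all large $n$.
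\end{itemize}
\end{proposition}

In particular, $\Delta_n^*$ does not depend on $\beta$.

\begin{lemma}\label{lem:mix}
Let $\Eb[I^{2q}]<\infty$ with $q\in(1,2]$, and choose $\beta$ and $g$ with $1<g<q(\beta-1)$. Then
\[
\Pb(\text{no site in }(0,k]\text{ is good})\le Ck^{-g}.
\]
If $u\in[1,\infty]$ and $f_k=f(\Delta_k^*,I_k)$ satisfies $|f_k|\le V_k\wedge u$, with $V\wedge u\in L^2$, then
\[
\big\|\Eb[f_k\mid\cF_0]-\Eb[f_0]\big\|_2\le C\,\|V\wedge u\|_2\,k^{-g/2}\qquad(k\ge1),
\]
where $C$ does not depend on $f$ or $u$.
\end{lemma}

The next three lemmas concern large immunities. They are stated for a one-sided population with finite $\eta$, and we write $|\eta|=\sum_x\eta(x)$. Let $N_{n,j}(t)$ be the number of parasites alive at time $\rho_n$, including those just born, whose path reaches $n+j$ by time $\rho_n+t$. We set $N_{n,j}(t)=0$ if $\rho_n=\infty$. Observe that $\Delta_n\le t$ if and only if $N_{n-1,1}(t)\ge I_n$.

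\begin{lemma}\label{lem:cav}
Given $\mathbf A,\mathbf I$, a parasite born at $y\in[1,n]$ is counted in $N_{n,j}(t)$ with probability at most $Ct/(n+1-y)^2$. Hence $\Eb[N_{n,j}(t)]\le|\eta|+C\sqrt t$. Moreover, if $\Eb[I^2]<\infty$, then
\begin{equation}\label{eq:lowerstar}
\Pb(\Delta_n^*\le\varepsilon I_n^2\mid\mathbf I)\le C\sqrt\varepsilon\qquad(\varepsilon>0).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:flux}
For fixed $j\ge1$ and $\varepsilon>0$,
\[
\Pb\Big(\rho_n<\infty,\ \big|N_{n,j}(t)-\sqrt{t/\kappa}\,\big|>\varepsilon\sqrt t\Big)\to0\qquad\text{as }t\to\infty\text{ and }n/\sqrt t\to\infty.
\]
\end{lemma}

For a block length $b\in\N$ put
\[
\underline I_n:=(I_{n-b+1},\dots,I_n),\qquad J_n:=I_{n-b+1}+\dots+I_n,\qquad J_n':=J_n-I_n.
\]

\begin{lemma}\label{lem:block}
Fix $b$ and $\varepsilon>0$, and let $B_n:=\{\rho_{n-b}<\infty,\ |\Delta_n-\kappa(J_n^2-J_n'^2)|>\varepsilon J_n^2\}$. Then $\Pb(B_n\mid\underline I_n)\to0$ uniformly as $J_n\to\infty$ and $n/J_n\to\infty$.

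If $\Eb[I^2]<\infty$ and $B_n^*:=\{|\Delta_n^*-\kappa(J_n^2-J_n'^2)|>\varepsilon J_n^2\}$, then $\Pb(B_n^*\mid\underline I_n)\to0$ uniformly as $J_n\to\infty$.
\end{lemma}

The last lemma controls the contribution of these exceptional events. Put $m_p(u):=\Eb[(I^2\wedge u)^p]$.

\begin{lemma}\label{lem:env}
Let $p\in\{1,2\}$ and $\Eb[I^p]<\infty=\Eb[I^{2p}]$.
\begin{itemize}
\item[(a)] $\Eb[(V\wedge u)^p]\le Cm_p(u)$ for $u\ge1$.
\item[(b)] There are numbers $\varepsilon_b$, tending to $0$ as $b\to\infty$, with the following property. If events $E_n$ satisfy $\Pb(E_n\mid\underline I_n)\le\chi(J_n)$ for a function $\chi$ that vanishes at infinity, then
\[
\limsup_{u\to\infty}\ \sup_n\ \frac{\Eb[(V_n\wedge u)^p\one_{E_n}]}{m_p(u)}\le\varepsilon_b.
\]
\end{itemize}
\end{lemma}

\subsection{Proofs of auxiliary results}
\subsubsection{Proof of Proposition \ref{prop:stat}}
\emph{Step 1: Tail bounds.} Let $\Eb[I^{2q}]<\infty$ with $q\in[1,2]$. We claim that
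\begin{equation}\label{eq:tails}
\Pb\big(F_x(L)\setminus F_x\big)+\Pb\Big(\bigcup_{y<x-L}P_{x,y}^c\Big)\le CL^{-q(\beta-1)}.
\end{equation}
Take $x=0$. Minkowski's inequality gives $\|U(0,j)\|_q\le Cj$. By Markov's inequality on the scales $2^iL$, the probability that $U(0,j)>j^\beta/2$ or $U(-j,0)>j^\beta$ for some $j>L$ is at most $CL^{-q(\beta-1)}$. Also $\sum_{j>L/2}\Pb(K>j)\le CL^{1-2q}$. Hence
\[
Q_L:=\{K_j\le j\text{ for all }j>L/2\}\cap\{U(0,j)\le j^\beta/2\text{ for all }j>L\}
\]
fails with probability at most $CL^{-q(\beta-1)}$. On $F_0(L)\cap Q_L$, Proposition \ref{prop:upper}(b) gives $\rho^0_j\le(L/2)^\beta+j^\beta/2\le j^\beta$ for $j>L$. Thus
\begin{equation}\label{eq:FQ}
F_0(L)\cap Q_L\subset F_0.
\end{equation}
Next, suppose that $U(-d,0)\le d^\beta$ and that $P_{0,-d}$ fails. Then some path born at $-d$ covers a distance $k>d$ within time $k^\beta$, because $d^\beta+j^\beta\le(d+j)^\beta$. The expected number of such paths with $d>L$ is at most $\mu_A\sum_{k>d>L}\exp(-ck^{2-\beta})$. This proves \eqref{eq:tails}.

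\emph{Step 2: Good sites exist.} The process restarted at $0$ survives on the event
\[
\cS_0:=\Big\{\sum_{k\le n}(A_{k-1}-I_k)\ge0\text{ for all }n\ge1\Big\},
\]
which has positive probability by \eqref{eq:super}. Choose $L$ with $\Pb(\cS_0\cap Q_L)>0$. Let $E$ be the event that $H^v(L)\le1/L$ for all $v$ born in $[0,L)$. Given $\mathbf A,\mathbf I$, the event $E$ has positive probability, and both $E$ and $Q_L$ are decreasing in the independent variables $H^v(n+1)-H^v(n)$. Harris' inequality gives $\Pb(\cS_0\cap Q_L\cap E)>0$. On this event $\rho^0_L\le1$, so \eqref{eq:FQ} yields $\Pb(F_0)>0$.

Now condition on $\mathbf A,\mathbf I$ and on all paths born at negative sites up to their first visit to $0$. This determines every $U(y,0)$. The requirements that $P_0$ places on the individual parasites are then independent. Each has positive probability, because $H_1$ is unbounded and $H_j/j^\beta\to\infty$ almost surely. By \eqref{eq:tails}, almost surely only finitely many of them fail, so their failure probabilities are summable. Hence $\Pb(P_0)>0$.

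By independence, $0$ is good with positive probability. By the ergodic theorem, the good sites are unbounded in both directions.

\emph{Step 3: The reservoir process.} Let $x\ge m$ be good, and consider the reservoir process at $m$. By Proposition \ref{prop:upper}(c), a parasite born at $y<x$ is born no earlier than $\rho_x-U(y,x)$. By $P_x$, it reaches $x+j$ after time $\rho_x+j^\beta$. Suppose that the same parasites are killed at $x+1,\dots,x+j-1$ as in the process restarted at $x$. Then the parasites that the restarted process kills at $x+j$ arrive there by time $\rho_x+\rho^x_{x+j}\le\rho_x+j^\beta$, and hence before all those born to the left of $x$. So the same parasites are killed at $x+j$ as well.

By induction, the jump time at any $n>x$ equals $\Delta_n^x$, for all $m\le x$. This proves the existence of $\Delta_n^*$, and also (a) and (b).

\emph{Step 4: Other initial configurations.} Work on $\{r_t\to\infty\}$. By Proposition \ref{prop:upper} there is a random $y_0\ge1$ with $\Delta_n\le\nu_n$ for $n>y_0$. By the ergodic theorem, $\rho_n\le Dn$ for large $n$, where $D=\Eb[\nu]+1$.

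For any constant $D$, apply Lemma \ref{lem:rw}(b) with $\theta<1/(2D)$. Since $\eta$ is subexponential and $\mu_A<\infty$, Borel--Cantelli shows that almost surely, for all large $n$,
\begin{equation}\label{eq:outside}
\text{no initial parasite, and none born at a negative site, reaches $n$ by time $Dn$.}
\end{equation}
The same holds for the finitely many parasites born in $[1,y_0]$. So none of these parasites is killed at a large site.

Let $x$ be a large good site. The induction of Step 3 applies to the parasites born to the right of $y_0$. In the two-sided case we use in addition that a parasite killed at $n$ in the restarted process has $H^v(n)\le n^\beta$. By \eqref{eq:lost}, it is not killed earlier at the left front. Thus $\Delta_n=\Delta_n^x=\Delta_n^*$ for $n>x$.\qed

\subsubsection{Proof of Lemma \ref{lem:mix}}
We may assume that $k$ is large. Put $M=\lceil(\log k)^2\rceil$, $L=\lfloor k/(6M)\rfloor$ and $x_i=(3i-1)L$ for $1\le i\le M$. Let
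\[
G_i:=F_{x_i}(L)\cap\bigcap_{x_i-L\le y<x_i}\big(P_{x_i,y}\cap\{K_{y+1}\le L\}\big).
\]
This event depends only on the $\omega_x$ with $x\in(3(i-1)L,3iL]$. So the $G_i$ are independent, and $\Pb(G_i)\ge\Pb(0\text{ is good})-L\Pb(K>L)\ge c$. Define
\[
E:=\{K_k>k/2\}\cup\bigcup_i\big(F_{x_i}(L)\setminus F_{x_i}\big),\qquad
E':=\Big(\bigcap_iG_i^c\Big)\cup\bigcup_i\bigcup_{y<x_i-L}P_{x_i,y}^c.
\]
By \eqref{eq:tails}, both events have probability at most $Ck^{-g}$. Outside $E\cup E'$ some $G_i$ occurs, and every such $x_i$ is good. This proves the first claim.

Obtain $\tilde\omega$ from $\omega$ by independently resampling the coordinates $x\le0$, and mark the corresponding quantities with a tilde. Then $\Eb[f_k\mid\cF_0]-\Eb[f_0]=\Eb[f_k-\tilde f_k\mid\cF_0]$. The events $E$ and $G_i$ are not affected by the resampling. Outside $E\cup E'\cup\tilde E'$ the two configurations share a good site in $(0,k/2]$, so $f_k=\tilde f_k$ by Proposition \ref{prop:stat}(b). Therefore
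\[
|f_k-\tilde f_k|\le\big(V_k\wedge u+\tilde V_k\wedge u\big)\one_E+2(V_k\wedge u)\one_{\{K_k\le k/2\}}\one_{E'\cup\tilde E'}.
\]
Since $E$ is independent of $\cF_0$, the conditional Cauchy--Schwarz inequality bounds the $L^2$ norm of the conditional expectation of the first term by $2\|V\wedge u\|_2\Pb(E)^{1/2}$.

For the second term, condition first on the coordinates $x\le k/2$ of $\omega$ and $\tilde\omega$. These determine $E'\cup\tilde E'$ and are independent of $(V_k\wedge u)\one_{\{K_k\le k/2\}}$. This gives the bound $2\Eb[V\wedge u]\,(2\Pb(E'))^{1/2}$.\qed

\subsubsection{Proof of Lemma \ref{lem:cav}}
Let $v$ be born at $y$, and let $\hat\rho$ denote the infection times of the process from which $v$ is deleted. Given $\mathbf A,\mathbf I$, these are independent of $Y^v$. If $v$ is alive at time $\rho_n$, it has not influenced the process, so $\hat\rho_y=\rho_y$ and $\hat\rho_n=\rho_n$. Hence $v$ can be counted only if
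\[
H^v(n+j)\in(\hat\rho_n-\hat\rho_y,\ \hat\rho_n-\hat\rho_y+t].
\]
The first claim follows from Lemma \ref{lem:rw}(c), and the second from $\sum_{d\ge1}\min\{1,Ct/d^2\}\le C\sqrt t$.

In a reservoir process the argument applies to all parasites and gives $\Eb[N_{n-1,1}(t)\mid\mathbf I]\le C\sqrt t$. Apply Markov's inequality with $t=\varepsilon I_n^2$ and let the starting site tend to $-\infty$. This gives \eqref{eq:lowerstar}.\qed

\subsubsection{Proof of Lemma \ref{lem:flux}}
Fix $M\ge1$ and $\zeta\in(0,1)$, and put $d=\lceil M\sqrt t\rceil$. We may assume $n\ge2d$, and we work on $\{\rho_n<\infty\}$. Call a parasite \emph{recent} if it is born in $(n-d,n]$. By Lemma \ref{lem:cav}, the expected contribution of all other parasites to $N_{n,j}(t)$ is at most $|\eta|+C\sqrt t/M$.

By Proposition \ref{prop:upper}(a), the event $\{\rho_n<\infty,\ \rho_n-\rho_{n-d}>\zeta t\}$ has probability at most
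\[
d\,\Pb(K>d)+d\,\frac{\Eb[\nu\wedge\zeta t]}{\zeta t}.
\]
This tends to $0$, because $\Eb[K]$ and $\Eb[\sqrt\nu]$ are finite. So we may assume that $\rho_n-\rho_{n-d}\le\zeta t$. Define
\begin{align*}
X(s)&:=\#\{v\text{ recent}:H^v(n+j)\le s\},\\
G(s)&:=\#\{v\text{ killed at some }m\in(n-d,n]:H^v(n+j)-H^v(m)\le s\}.
\end{align*}
Let $R$ be the number of parasites that are killed in $(n-d,n]$ and are not recent. Then $R\le N_{n-d,1}(\zeta t)$, and the latter has mean at most $|\eta|+C\sqrt{\zeta t}$.

All births and deaths at sites in $(n-d,n]$ take place during $[\rho_n-\zeta t,\rho_n]$. Count the recent paths that reach $n+j$ by time $\rho_n+t$, and subtract those of dead parasites. This shows that the contribution of the recent parasites lies between
\begin{equation}\label{eq:sandwich}
X(t)-G(t+\zeta t)\qquad\text{and}\qquad X(t+\zeta t)-G(t)+R.
\end{equation}

Given $\mathbf A$, the variable $X(s)$ is a sum of independent indicators with mean $\sum_{k<d}A_{n-k}\Pb(H_{k+j}\le s)$. For $G(s)$, condition on $\mathbf A,\mathbf I$ and on the sets of parasites killed at $1,\dots,n$. The event that these sets take given values involves the path of a killed parasite only up to its first visit to the site of its death. By the strong Markov property, $G(s)$ is therefore conditionally a sum of independent indicators with mean $\sum_{k<d}I_{n-k}\Pb(H_{k+j}\le s)$.

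The weights $\Pb(H_{k+j}\le s)$ decrease in $k$. Summation by parts, the law of large numbers, Lemma \ref{lem:rw}(d) and Chebyshev's inequality give, for fixed $z>0$ and in probability,
\[
\frac{X(zt)}{\sqrt t}\to\mu_A\,\psi(z),\qquad\frac{G(zt)}{\sqrt t}\to\mu_I\,\psi(z),\qquad\text{where }\psi(z):=\int_0^M\operatorname{erfc}\Big(\frac x{2\sqrt z}\Big)dx.
\]
Insert this in \eqref{eq:sandwich}, bound the two error terms by Markov's inequality, and let $\zeta\to0$ and $M\to\infty$. The claim follows, since $2(\mu_A-\mu_I)/\sqrt\pi=\kappa^{-1/2}$.\qed

\subsubsection{Proof of Lemma \ref{lem:block}}
Put $x=n-b$ and $J=J_n$, and for $1\le j\le b$ let $J^{(j)}=I_{x+1}+\dots+I_{x+j}$. On $\{\rho_x<\infty\}$ we have two implications:
\begin{align*}
N_{x,j}(t)\ge J^{(j)}&\ \Longrightarrow\ \rho_{x+j}-\rho_x\le t,\\
N_{x,1}(t)+A_{x+1}+\dots+A_{n-1}<J^{(j)}&\ \Longrightarrow\ \rho_{x+j}-\rho_x>t.
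\end{align*}
The first follows by the counting argument of Proposition \ref{prop:upper}. The second holds because its left side bounds the number of parasites that can attack the hosts $x+1,\dots,x+j$ by time $\rho_x+t$.

The variables $\rho_x$, $N_{x,j}(t)$ and $\mathbf A$ are independent of $\underline I_n$. Apply Lemma \ref{lem:flux} and the first implication with $t=\kappa(J^{(j)})^2+\varepsilon J^2/4$. If $\kappa(J^{(j)})^2>\varepsilon J^2/2$, apply also the second one with $t=\kappa(J^{(j)})^2-\varepsilon J^2/4$. In both cases $t$ is comparable to $J^2$. We obtain
\[
\big|\rho_{x+j}-\rho_x-\kappa(J^{(j)})^2\big|\le\varepsilon J^2/2
\]
on $\{\rho_x<\infty\}$, outside an event whose conditional probability tends to $0$ uniformly. Subtracting the cases $j=b$ and $j=b-1$ proves the first claim.

For the second claim, take a finite $\eta$ with $\Pb(\cS)>0$. Proposition \ref{prop:stat}(c) and the mixing property of the shift give, for each possible value $\underline i$ of $\underline I_0$,
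\[
\Pb(\cS)\,\Pb(B_0^*\mid\underline I_0=\underline i)=\lim_{n\to\infty}\Pb(\cS\cap B_n^*\mid\underline I_n=\underline i)\le\limsup_{n\to\infty}\Pb(B_n\mid\underline I_n=\underline i).
\]
The right side tends to $0$ uniformly as the sum of the entries of $\underline i$ grows.\qed

\subsubsection{Proof of Lemma \ref{lem:env}}
Put $w=\sqrt u$. We first show that
\begin{equation}\label{eq:Ktrunc}
\Eb[(K\wedge w)^{2p}]\le Cm_p(u).
\end{equation}
Define $\bar K\le K$ in the same way as $K$, but with each immunity truncated at $w$. We have $K=\bar K$ unless one of the first $\bar K$ immunities exceeds $w$. By Wald's identity this has probability at most $\Eb[K]\,\Pb(I>w)$, so it contributes at most $Cm_p(u)$ to \eqref{eq:Ktrunc}.

The truncated walk has drift at least $c$, and its value at time $\bar K$ is at most $10\lambda+a$. So $c\bar K\le C+|\bar M_{\bar K}|$, where $\bar M$ is the centred truncated walk. For $p=1$, Wald's second identity gives $\Eb[\bar M_{\bar K}^2]\le C\Eb[K]m_1(u)$. For $p=2$, the Burkholder--Rosenthal inequality gives
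\[
\Eb[\bar M_{\bar K}^4]\le C\big(\Eb[I^2]^2\,\Eb[K^2]+m_2(u)\Eb[K]\big).
\]
This proves \eqref{eq:Ktrunc}. With $\Xi=1+V_n/K_n^2$ we have $V_n\wedge u\le\Xi\,(K_n\wedge w)^2$, so (a) follows from Lemma \ref{lem:mom}.

For (b), consider the walk that defines $K_n$. On $\{K_n>b\}$, let $h\in(0,10\lambda+\lambda J_n]$ be its distance to the level $10\lambda$ after $b$ steps, and put $N=\lceil h/(10\lambda)\rceil$. On $\{K_n\le b\}$ put $N=0$. Then $N\le CJ_n$. Since the steps are at most $a$, we also have $N\le C(K_n-b)^+$.

After step $b$, let $T_1,T_2,\dots$ be the successive times that the walk needs to gain at least $10\lambda$. They are i.i.d.\ copies of $K$, independent of $N$. Since $b\le J_n$,
\[
K_n\le b+\sum_{i\le N}T_i\le CJ_n+K',\qquad\text{where }K':=\Big(\sum_{i\le N}(T_i-\Eb[K])\Big)^+.
\]
Conditional Cauchy--Schwarz and Lemma \ref{lem:mom} now give
\[
\Eb[(V_n\wedge u)^p\one_{E_n}]\le C\,\Eb\big[(J_n^2\wedge u)^p\chi(J_n)^{1/2}\big]+C\,\Eb[(K'\wedge w)^{2p}].
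\]
For fixed $b$ the first term is $o(m_p(u))$, because $\Eb[(J_n^2\wedge u)^p]\le b^{2p+1}m_p(u)$ and $m_p(u)\to\infty$. For the second term, note that
\[
K'\wedge w\le\Big|\sum_{i\le N}\big(T_i\wedge w-\Eb[K\wedge w]\big)\Big|+w\,\one_{\{\max_{i\le N}T_i>w\}}.
\]
By Rosenthal's inequality and \eqref{eq:Ktrunc},
\[
\Eb[(K'\wedge w)^{2p}]\le C\,\Eb[N]\,m_p(u)+C\one_{\{p=2\}}\Eb[N^2]\,\Eb[K^2]^2.
\]
The last term is finite and does not depend on $u$. So (b) holds with $\varepsilon_b=C\,\Eb[(K-b)^+]$.\qed

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:lln}}
The law of large numbers is proved here on $\{r_t\to\infty\}$ for both one-sided and two-sided populations.

Let $\Eb[I^2]<\infty$. Proposition \ref{prop:stat} and the ergodic theorem give $\rho_n/n\to\Eb[\Delta_0^*]\in(0,\infty)$. Hence $r_t/t\to\gamma:=1/\Eb[\Delta_0^*]$. For any admissible $\eta$ in the one-sided case, Proposition \ref{prop:upper}(a) gives $\liminf_tr_t/t\ge1/\Eb[\nu]$ on $\cS$.

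Now let $\Eb[I^2]=\infty$. We show that $\rho_n/n\to\infty$ almost surely. Fix $D\in\N$ and put
\[
X_k(t):=\#\{(y,i):y<k,\ i\le A_y,\ H^{y,i}(k)\le t+8D(k-y)\},\qquad Z_k:=\sup_{t\ge1}\frac{X_k(t)}{\sqrt t}.
\]
Given $\mathbf A$, the variable $X_k(t)$ is a sum of independent indicators. By Lemma \ref{lem:rw}(b), its mean for $t\ge1$ is at most $C\sum_{d\ge1}A_{k-d}\e^{-cd/\sqrt t}$, which is almost surely $O(\sqrt t)$. Chebyshev's inequality along $t=4^j$ shows that $Z_k<\infty$ almost surely. Choose $z$ with $\Pb(Z_0>z)<1/16$.

Call $k\ge1$ \emph{regular} if $\rho_{k-1}<\infty$ and $\rho_{k-1}-\rho_y\le8D(k-1-y)$ for all $0\le y<k$. Call it \emph{selected} if it is regular and $Z_k\le z$. Whether $k$ is selected does not depend on $I_k,I_{k+1},\dots$. So the strong law for bounded martingale differences gives, for each $u\in\N$, almost surely
\begin{equation}\label{eq:skip}
\sum_{k\le n}\one_{\{k\text{ selected}\}}\big(I_k^2\wedge u-m_1(u)\big)=o(n).
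\end{equation}

Suppose that $\rho_n\le Dn$ for infinitely many $n$, and take a large such $n$. For each irregular $k\le n$, the site $k-1$ is the right endpoint of an interval on which the jump times have average greater than $8D$. Choosing such intervals greedily from the right covers all these sites by disjoint intervals. Their total length is at most $\rho_n/(8D)\le n/8$. By the ergodic theorem for $(Z_k)$, at least $n/4$ sites in $(n/2,n]$ are therefore selected.

Let $k$ be one of them. Since $\rho_k\le2Dk$, statement \eqref{eq:outside}, with $2D$ in place of $D$, shows that every parasite $v$ killed at $k$ is born at some $y\in[1,k)$. It satisfies $H^v(k)\le\rho_k-\rho_y\le\Delta_k+8D(k-y)$. Hence $I_k\le X_k(\Delta_k)\le z\sqrt{\Delta_k+1}$. Summing over $k$ and using \eqref{eq:skip}, we get
\[
Dn\ge\rho_n\ge\frac{n\,m_1(u)}{4z^2}-n-o(n).
\]
This is false for large $u$, since $m_1(u)\to\infty$. As $D$ was arbitrary, $\rho_n/n\to\infty$ and $r_t/t\to0$.\qed

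\subsection{Proof of Theorem \ref{thm:slow}}
We use the following observation of Eagleson \cite{E} to pass between $\Pb$ and $\mathbb P$. Let $\tau$ be the shift on $\omega$.

\begin{lemma}\label{lem:eag}
Let $Z_n=Z_n(\omega)$ take values in a metric space, and suppose that the distance between $Z_n\circ\tau$ and $Z_n$ tends to $0$ in probability. Then $\Eb[G(Z_n)\mid\cS]-\Eb[G(Z_n)]\to0$ for every bounded Lipschitz function $G$.
\end{lemma}
\begin{proof}
Let $\varphi=\Pb(\cS\mid\omega)/\Pb(\cS)$. For fixed $m$ we have $\Eb[\varphi\,G(Z_n)]=\Eb[(\frac1m\sum_{i<m}\varphi\circ\tau^i)\,G(Z_n)]+o(1)$. As $m\to\infty$, the average tends to $1$ in $L^1$.
\end{proof}

Put $W_n=\sum_{k\le n}I_k^2$, so that $W_n/n\to\infty$ almost surely. Fix $M>4$, $b\in\N$ and $\varepsilon>0$. Since $J_k/k\to0$ almost surely, there is a deterministic sequence $c_k=o(k)$ such that almost surely $J_k\le c_k$ for all large $k$. By Lemma \ref{lem:block}, the events $E_k:=B_k\cap\{J_k\le c_k\}$, $k>b$, satisfy the hypothesis of Lemma \ref{lem:env}(b).

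On $\cS$ we have $\Delta_k\le\nu_k$ for large $k$, and thus
\begin{equation}\label{eq:dec}
|\Delta_k-\kappa I_k^2|\le\varepsilon J_k^2+2\kappa I_kJ_k'+V_k\one_{E_k}.
\end{equation}
Summed over $k\le n$, the first term is at most $\varepsilon b^2W_n+O(1)$. The second sums to $O(n)$ by the ergodic theorem.

For the third term, define $u=u_n\to\infty$ by $nm_1(u)=Mu$. The sum $\sum_{k\le n}(I_k^2\wedge u)$ has mean $Mu$ and variance at most $Mu^2$. Hence $\Pb(W_n<Mu/2)\le4/M$. Lemma \ref{lem:env}(b) with $p=1$ gives
\[
\Pb\Big(\sum_{b<k\le n}V_k\one_{E_k}\ge u\Big)\le\frac1u\sum_{b<k\le n}\Eb[(V_k\wedge u)\one_{E_k}]\le M\varepsilon_b+o(1).
\]
Altogether,
\[
\limsup_{n\to\infty}\Pb\Big(\cS,\ |\rho_n-\kappa W_n|>\big(\varepsilon b^2+\tfrac3M\big)W_n\Big)\le\frac4M+M\varepsilon_b.
\]
Choosing first $M$ large, then $b$ large, then $\varepsilon$ small proves the first claim.

In the regularly varying case, choose $s_n$ with $n\Pb(\kappa I^2>s_n)\to1$. Then $\kappa W_n/s_n\Rightarrow S$ under $\Pb$, and also under $\mathbb P$ by Lemma \ref{lem:eag}. So $\rho_n/s_n\Rightarrow S$. For $n=\lceil x/\Pb(\kappa I^2>t)\rceil$ we have $s_n\sim x^{2/\alpha}t$, and therefore
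\[
\mathbb P(r_t\ge n)=\mathbb P(\rho_n\le t)\to\Pb(S^{-\alpha/2}\ge x).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:fluct}}
Define $(\rho_n^*)_{n\in\Z}$ by $\rho_0^*=0$ and $\rho_n^*-\rho_{n-1}^*=\Delta_n^*$. By Proposition \ref{prop:stat}(c), $\rho_n-\rho_n^*$ is eventually constant on $\cS$. We use two known results.

First, let $(X_k)$ be a centred, square integrable, stationary ergodic sequence adapted to $(\cF_k)$, and suppose that $\Lambda:=\sum_{k\ge1}k^{-1/2}\|\Eb[X_k\mid\cF_0]\|_2<\infty$. By Peligrad and Utev \cite[Theorem 1.1 and Proposition 2.1]{PU}, its partial sums satisfy the invariance principle with a finite, possibly zero, variance, and
\begin{equation}\label{eq:PU}
\|X_1+\dots+X_n\|_2\le C\sqrt n\,(\|X_0\|_2+\Lambda)
\end{equation}
with a universal constant $C$. Second, if the partial sums of an i.i.d.\ sequence are tight after division by $\sqrt n$, then its terms have finite variance \cite[Theorem 3]{EJ}, and hence mean zero.

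\subsubsection{Renewal sites}
Define
\[
\hat P_x:=\{\rho_y^*+H^{y,i}(x+j)>\rho_x^*+j^\beta\text{ for all }y<x,\ i\le A_y,\ j\ge1\}\in\cF_x.
\]
Call $x$ a \emph{renewal site} if $\hat P_x\cap F_x$ occurs. Good sites are renewal sites, because $\Delta_n^*\le\nu_n$. Let $\Pb^0$ be $\Pb$ conditioned on $0$ being a renewal site. Let $R_1,R_2,\dots$ be the gaps between the successive renewal sites in $[0,\infty)$, and let $T_1,T_2,\dots$ be the increments of $\rho^*$ over these gaps.

\begin{lemma}\label{lem:iid}
Under $\Pb^0$ the pairs $(R_i,T_i)$ are i.i.d., $\Eb^0[R_1]<\infty$, and $T_1$ has no atoms.
\end{lemma}
\begin{proof}
To the right of a good site $x'<x$, the sequence $\rho^*$ evolves as the process restarted at $x'$. So the induction in Step 3 of the proof of Proposition \ref{prop:stat} gives the following. On $\hat P_x$, the event $F_x$ occurs if and only if $\rho^*_{x+j}-\rho^*_x\le j^\beta$ for all $j\ge1$. Under either condition no parasite born to the left of $x$ is killed to the right of $x$, and $\rho_n^*-\rho_x^*=\rho_n^x$ for $n>x$.

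Suppose that $0$ is a renewal site and $x>0$. Parasites born at negative sites then satisfy the requirement in $\hat P_x$ automatically, since $(x+j)^\beta\ge x^\beta+j^\beta\ge\rho_x^*+j^\beta$. So the sequence $(R_i,T_i)_{i\ge1}$ is a fixed function of $(\omega_y)_{y>0}$. Under $\Pb^0$ these coordinates have their law conditioned on $F_0$.

By the same superadditivity, on $\hat P_x\cap F_x$ a site $z<x$ is a renewal site if and only if $\hat P_z$ occurs and $\rho^*_{z+j}-\rho^*_z\le j^\beta$ for $j\le x-z$. Thus any event of the form $\{0\text{ is a renewal site},\ R_1=x,\ T_1\le t\}$ is the intersection of $F_x$ with an event in $\cF_x$. Given such an event, $(\omega_y)_{y>x}$ has its law conditioned on $F_x$. This proves the i.i.d.\ property.

The mean gap is finite by Kac's formula. Finally, $T_1$ equals one of countably many finite sums of hitting times of distinct parasites, and each such sum has a density.
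\end{proof}

Kac's formula also gives
\begin{equation}\label{eq:kac}
\Pb(\text{no renewal site in }(0,k])=\frac{\Eb^0[(R_1-k)^+]}{\Eb^0[R_1]},\qquad
\Eb[(\Delta_0^*)^2]=\frac{\Eb^0[\sum_{k=1}^{R_1}(\Delta_k^*)^2]}{\Eb^0[R_1]}\le\Eb^0[T_1^2].
\end{equation}
Put $O_n:=n^{-1/2}\max_{k\le n}|\rho_k^*-k/\gamma|$. Since $\Pb^0\ll\Pb$ and $R_1+\dots+R_n=O(n)$ almost surely, tightness of $O_n$ under $\Pb$ implies tightness of $n^{-1/2}\sum_{i\le n}(T_i-R_i/\gamma)$ under $\Pb^0$. The same holds for convergence to $0$ in probability.

\subsubsection{Proof of (a)}
Here $V\in L^2$. Lemma \ref{lem:mix} with $q=2$ and $u=\infty$ shows that $\Lambda<\infty$ for $X_k=\Delta_k^*-1/\gamma$. So $\rho^*$ satisfies the invariance principle under $\Pb$, with some variance $\sigma_*^2$.

If $\sigma_*=0$, then $O_n\to0$ in probability. The variables $T_i-R_i/\gamma$ then have mean zero and finite variance, and this variance is zero by the central limit theorem. That is impossible because $T_1$ has no atoms. So $\sigma_*>0$.

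Lemma \ref{lem:eag} transfers the invariance principle to $\mathbb P$. The usual inversion for counting processes \cite[Theorem 14.6]{B} then gives (a), with $\sigma^2=\gamma^3\sigma_*^2$.

\subsubsection{Proof of (b)}
Suppose that the family in (b) is tight. Since $r_{\rho_k}=k$ and $\rho_n/n\to1/\gamma$, the sequence $O_n$ is tight under $\mathbb P$. By Lemma \ref{lem:eag} it is tight under $\Pb$. Hence $\Eb^0[(T_1-R_1/\gamma)^2]<\infty$ for every choice of $\beta$, and $n^{-1/2}\max_{k\le n}\Delta_k^*$ is tight.

Apply \eqref{eq:lowerstar} at a site where $\max_{k\le n}I_k$ is attained. It shows that $n^{-1/2}\max_{k\le n}I_k^2$ is tight as well. Thus $\Pb(I>x)=O(x^{-4})$, and in particular $\Eb[I^3]<\infty$.

Now take $q=3/2$ and $\beta\in(5/3,2)$ in Lemma \ref{lem:mix}. The first probability in \eqref{eq:kac} is then summable in $k$, so $\Eb^0[R_1^2]<\infty$. It follows that $\Eb^0[T_1^2]<\infty$, and $\Eb[(\Delta_0^*)^2]<\infty$ by \eqref{eq:kac}. By \eqref{eq:lowerstar} this forces $\Eb[I^4]<\infty$.

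\subsubsection{Proof of (c)}
Put $X_k=\Delta_k^*-\kappa I_k^2$. By Karamata's theorem, $m_2$ is regularly varying with index $2-\alpha/2$. We first show that
\begin{equation}\label{eq:small}
\Eb[(|X_0|\wedge u)^2]=o(m_2(u))\qquad(u\to\infty).
\end{equation}
As in \eqref{eq:dec}, we have $|X_0|\le\varepsilon J_0^2+2\kappa I_0J_0'+V_0\one_{B_0^*}$. The second term is in $L^2$. For the first,
\[
\Eb[(\varepsilon J_0^2\wedge u)^2]\le b\,\Eb[(\varepsilon b^2I^2\wedge u)^2]\sim b\,(\varepsilon b^2)^{\alpha/2}m_2(u).
\]
By Lemmas \ref{lem:block} and \ref{lem:env}(b), the third contributes at most $(\varepsilon_b+o(1))m_2(u)$. Taking $b$ large and then $\varepsilon$ small proves \eqref{eq:small}.

Let $u=a_n$ and $f_k=(X_k\wedge u)\vee(-u)$, so that $|f_k|\le V_k\wedge u$. Since $\alpha>2$, Lemma \ref{lem:mix} applies with some $g>1$. Together with Lemma \ref{lem:env}(a) and \eqref{eq:small}, it gives
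\[
\big\|\Eb[f_k\mid\cF_0]-\Eb[f_0]\big\|_2\le\sqrt{m_2(u)}\,\min\{o(1),Ck^{-g/2}\},
\]
with $o(1)$ uniform in $k$. The series $\sum_kk^{-(1+g)/2}$ converges. So \eqref{eq:PU} and dominated convergence yield
\[
\Big\|\sum_{k\le n}(f_k-\Eb[f_0])\Big\|_2=o\big(\sqrt{nm_2(a_n)}\,\big)=o(a_n).
\]
By \eqref{eq:small}, $\Pb(|X_0|>x)=o(m_2(x)/x^2)$. Hence $n\Pb(|X_0|>a_n)\to0$. Since $m_2(x)/x^2$ is regularly varying with index $-\alpha/2<-1$, we also get
\[
n\,|\Eb[X_0-f_0]|\le n\int_{a_n}^\infty\Pb(|X_0|>x)\,dx=o\big(nm_2(a_n)/a_n\big)=o(a_n).
\]
Thus $a_n^{-1}\sum_{k\le n}(X_k-\Eb[X_0])\to0$ in probability, which is the first claim.

By Lemma \ref{lem:eag}, $(\rho_n-n/\gamma)/a_n\Rightarrow\kappa Z$ under $\mathbb P$. The second claim follows from $\{r_t\ge n\}=\{\rho_n\le t\}$ with $n=\lceil\gamma t+xa_{\lfloor\gamma t\rfloor}\rceil$, because $a_n$ is regularly varying with index $2/\alpha<1$.\qed

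\subsection{Proof of Theorem \ref{thm:two}}
Let $i_0$ be the smallest possible value of $I$. If $|\eta|<i_0$, no host can be infected and the parasites die out. Suppose that $|\eta|\ge i_0$. By \eqref{eq:super}, $A$ has a possible value $a_0>i_0$. For any $N$, with positive probability the first $N$ hosts on the right have $(I_x,A_x)=(i_0,a_0)$ and are infected before any host on the left is attacked. At that moment at least $N$ parasites are alive, and all remaining hosts are untouched.

From then on the number of living parasites is at least $N+Z^++Z^-$. Here $Z^\pm$, one for each side, are independent of the preceding event and are independent copies of
\[
\inf_{n\ge0}\Big(\sum_{x=1}^n(A_x-I_x)-I_{n+1}\Big).
\]
This infimum is almost surely finite by the strong law. Taking $N$ large gives $\Pb(\cS)>0$.

On $\cS$ at least one front is unbounded, since finitely many parasites in a bounded interval all die. Suppose that $r_t\to\infty$ and that the left front stops at $m$. For $y\ge1$ consider the event that $A_y\ge1$ and the path of $(y,1)$ hits $m-1$ before $y+1$. These events are independent and have probabilities $\Pb(A\ge1)/(y-m+2)$. So for every $m$, almost surely infinitely many of them occur. Each such parasite is killed on the left, whereas a left front that stops kills only finitely many parasites. This is a contradiction. By symmetry, both fronts are unbounded on $\cS$.

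The proof of Theorem \ref{thm:lln} now gives $r_t/t\to\gamma$ on $\cS$, and $-\ell_t/t\to\gamma$ follows by reflection. The proof of Theorem \ref{thm:fluct} uses the initial configuration only through Proposition \ref{prop:stat}(c) and Lemma \ref{lem:eag}. Both hold for a two-sided population.\qed

\end{document}
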